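# Critical well-posedness with large oscillations for the capillary two-fluid model with common pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness for the viscous two-fluid model with common pressure and capillarity under one scale-invariant smallness condition. The pressure perturbation, the velocities and the density gradients must be small in $L^2(\mathbb R^2)$ or in $\dot B^{1/2}_{2,\infty}(\mathbb R^3)$. The fraction densities need not be close to a constant. In dimension three we also obtain sharp decay and growth rates without low-frequency smallness, and we identify the asymptotic profile of the fraction densities.

## 1. Introduction

On $\mathbb R^d$, $d\in\{2,3\}$, consider
$$
\begin{aligned}
&\partial_tR^\pm+\operatorname{div}(R^\pm u^\pm)=0,\\
&\partial_t(R^\pm u^\pm)+\operatorname{div}(R^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P=\operatorname{div}(\alpha^\pm\tau^\pm)+\sigma^\pm R^\pm\nabla\Delta R^\pm,\\
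&R^\pm=\alpha^\pm\rho^\pm,\qquad \alpha^++\alpha^-=1,\qquad P=(\rho^+)^{\gamma^+}=(\rho^-)^{\gamma^-}.
\end{aligned}\tag{1.1}
$$
Here $\sigma^\pm>0$, $\gamma^\pm\ge1$ and $\tau^\pm=\mu^\pm(\nabla u^\pm+(\nabla u^\pm)^T)+\lambda^\pm\operatorname{div}u^\pm\, I$. The viscosities satisfy $\mu^\pm>0$ and $2\mu^\pm+\lambda^\pm>0$. They may be constants or smooth functions of $R=(R^+,R^-)$.

The identity $R^+/\rho^+(P)+R^-/\rho^-(P)=1$ determines $P,\rho^\pm,\alpha^\pm$ as smooth functions of $R\in(0,\infty)^2$. Fix $\bar P>0$ and put
$$
p=P-\bar P,\qquad U=(p,u^+,u^-,\nabla R^+,\nabla R^-),\qquad
X=\begin{cases}L^2(\mathbb R^2),&d=2,\\ \dot B^{1/2}_{2,\infty}(\mathbb R^3),&d=3.\end{cases}
$$
The space $X$ is invariant under the velocity scaling $f\mapsto \ell f(\ell x)$, and it contains $\dot H^{d/2-1}$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$ and $\langle t\rangle=1+t$.

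### Previous results

Bresch, Desjardins, Ghidaglia and Grenier [2] constructed periodic weak solutions for density-dependent viscosities. Global smooth solutions in $\mathbb R^3$ near a constant state $\bar R$ were obtained in [3, 4] under an $L^1$ assumption.

Wu, Wu and Zhang [1] removed that assumption. They proved global well-posedness in $\mathbb R^3$ for $(R_0-\bar R,u_0)$ small in $H^3\times H^2$, with $\|R(t)-\bar R\|\lesssim\langle t\rangle^{1/2}$. They also obtained the rates (1.5) below for $\frac12\le\beta\le\frac32$, assuming smallness in $\dot B^{3/2-\beta}_{1,\infty}$ (in $\dot B^{1/2}_{1,1}$ if $\beta=1$). For $\frac12\le\beta<1$ they gave a lower bound for special data.

A remark in [1] asserts that the existence proof extends to $\mathbb R^2$. However, that proof deduces pointwise bounds on $R$ from the smallness of $\|U\|_{H^2}$. The example after Theorem 1 shows that this implication fails in the plane.

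Xu and Chi [5] state global well-posedness for $d\ge2$ when $(R_0-\bar R,\nabla R_0,u_0)$ is small in $\dot B^{d/2-1}_{2,1}$. Xu [6] states a variant with high frequencies measured in $L^p$. Both statements include a time-uniform bound on the low frequencies of $R-\bar R$ in $\dot B^{d/2-1}_{2,1}$. Corollary 3 shows that this bound fails for $d=3$. The Besov-space results [7, 8, 9] concern different systems, with unequal pressures or without capillarity.

### New results

Set $g_U(t)=\|\nabla U(t)\|+\|U(t)\|_4^2$. A *solution* is a distributional solution for which $(R^\pm,R^\pm u^\pm)$ attains its data in $\mathcal D'$ and, on bounded time intervals, $g_U$ is integrable and $R$ stays in a compact subset of $(0,\infty)^2$.

**Theorem 1.** Let $d\in\{2,3\}$ and $M>1$. There are $\varepsilon_0,C>0$ such that, if
$$
M^{-1}\le R_0^\pm\le M,\qquad \varepsilon:=\|U_0\|_X\le\varepsilon_0, \tag{1.2}
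$$
then the following hold.

(a) There is a global solution, smooth for $t>0$, with $(2M)^{-1}\le R^\pm\le 2M$ and
$$
\|U(t)\|_X+t^{1-d/4}g_U(t)+\|R(t)-e^{t\Delta}R_0\|_\infty\le C\varepsilon\qquad(t>0). \tag{1.3}
$$

(b) It is the only solution with these bounds. If $d=2$ or $U_0\in H^1$, it is also the only solution with $g_U\in L^{4/(4-d)}_{\rm loc}([0,\infty))$.

(c) If $U_0\in H^k$ for an integer $k\ge0$, then
$$
\sup_{t}\|U(t)\|_{H^k}^2+\int_0^\infty\|\nabla U\|_{H^k}^2\,dt\le C_k\|U_0\|_{H^k}^2 ,
$$
where $C_k$ depends also on an upper bound for $\|U_0\|_{H^k}$. For $k\ge1$, $U\in C([0,\infty);H^k)$.

Thus, for data away from vacuum, small energy suffices in the plane. The class (1.2) strictly contains the data of [1], and those of [5] for $d=2,3$.

The volume fraction may oscillate by an amount of order one. Take $P_0=\bar P$ and $\alpha_0^+=\Psi(\Lambda^{-1}\log|x|)$, where $\Psi$ decreases smoothly from $0.99$ on $(-\infty,0]$ to $0.01$ on $[1,\infty)$. Then $\|\nabla R_0\|_X\to0$ as $\Lambda\to\infty$, and in the plane even $\|\nabla R_0\|_{H^2}\to0$. In $\mathbb R^3$, discontinuous infinite-energy data such as $P_0=\bar P$, $\alpha_0^+=\frac12+\varepsilon x_1/|x|$ are also allowed.

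For the large-time results let $P(\bar R)=\bar P$, and let bars denote values at $\bar R$. Put $n=R-\bar R$ and
$$
\omega^\pm=\frac{\bar\alpha^\mp}{\bar\alpha^+\bar\rho^-+\bar\alpha^-\bar\rho^+},\qquad
\nu_*=\sum_\pm\omega^\pm(2\bar\mu^\pm+\bar\lambda^\pm),\qquad
\sigma_*=\sum_\pm\omega^\pm\sigma^\pm\bar\rho^\pm\bar R^\pm .
$$
With $r_0=\bar\rho^+u_0^+-\bar\rho^-u_0^-$, let $\phi$ solve the damped plate equation
$$
\phi_{tt}-\nu_*\Delta\phi_t+\sigma_*\Delta^2\phi=0,\qquad \phi(0)=0,\quad\phi_t(0)=-\operatorname{div}r_0 .
$$

**Theorem 2.** Let $d=3$. Assume (1.2) and $(n_0,u_0)\in H^3\times H^2$. Let $0\le\beta\le\frac32$, and suppose that
$$
\sup_{\varrho>0}\ \varrho^{-2\beta}\int_{|\xi|\le\varrho}\big(|\hat n_0|^2+|\hat u_0|^2\big)\,d\xi<\infty. \tag{1.4}
$$
Then, with constants depending on the data,
$$
\|U(t)\|\lesssim\langle t\rangle^{-\beta/2},\qquad \|\nabla U(t)\|_{H^1}\lesssim\langle t\rangle^{-(1+\beta)/2},\qquad\|n(t)\|\lesssim\langle t\rangle^{(1-\beta)/2}. \tag{1.5}
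$$
Moreover, for $t\ge2$,
$$
\|n^\pm(t)\mp\omega^\pm\bar R^\pm\phi(t)\|\lesssim t^{\frac14-\min(\beta,\frac12)}, \tag{1.6}
$$
with an extra factor $\log t$ if $\beta=\frac12$.

Condition (1.4) is automatic for $\beta=0$. It holds with $\beta=\frac32-s$ for data in $\dot B^s_{1,\infty}$, $0\le s<\frac32$. So Theorem 2 removes from [1] the low-frequency smallness, the restriction $s\le1$, and the special space at $s=\frac12$.

**Corollary 3.** In the setting of Theorem 2:

(a) One always has $\|n(t)\|=o(t^{1/2})$. This is optimal: for any positive function $\epsilon(t)\to0$ there are data, arbitrarily small in $H^3\times H^2$, with $\limsup_{t\to\infty}\|n^\pm(t)\|/(\epsilon(t)t^{1/2})=\infty$.

(b) Suppose $0<\beta<\frac32$ and
$$\liminf_{\varrho\to0}\varrho^{-2\beta}\int_{|\xi|\le\varrho}|\xi|^{-2}|\xi\cdot\hat r_0|^2\,d\xi>0.$$
Then all three bounds in (1.5) are two-sided for large $t$, and $\|n^\pm(t)\|_{\dot B^{1/2}_{2,\infty}}\gtrsim t^{1/4-\beta/2}$. In particular, this last norm is unbounded for some arbitrarily small smooth data.

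We do not treat $d\ge4$, $\sigma^\pm=0$, or high frequencies in $L^p$.

### Method

The acoustic operator in (1.1) has coefficients depending on $R$, and at low frequencies these cannot be frozen. We use an effective velocity, as in Bresch–Desjardins–Lin [10], to make the system strongly parabolic. We then build a Dirichlet form that the variable-coefficient acoustic operator conserves exactly. This adapts an idea of Métivier–Schochet [11] and Alazard [12] from low Mach number limits. In dimension three, the key step is to differentiate in time the interpolation $K$-functional of this form.

## 2. A parabolic reformulation

Unless stated otherwise, constants depend only on $M$, $\bar P$ and the constitutive laws. Repeated indices are summed. We call matrices $B^{il}(R)$ *coercive* if $B^{il}G_l\cdot G_i\ge c\sum_i|G_i|^2$ for all vectors $G_1,\dots,G_d$. No symmetry is required.

The symbol $\mathcal N$ denotes any expression $f_1(R)[U,\nabla U]+f_2(R)[U,U,U]$ with smooth multilinear coefficients. By the mass equations, commuting a function of $R$ with $\partial_t$ or $\partial_i\partial_l$, acting on $U$, produces only terms $\mathcal N$.

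**Lemma 4.** There is a smooth invertible matrix $\Phi(R)$ on $[(3M)^{-1},3M]^2$ such that, for smooth solutions with $R$ in this square, $V=\Phi(R)U=(p,j,w)\in\mathbb R\times\mathbb R^d\times\mathbb R^{3d}$ satisfies
$$
A(R)\partial_tV+LV=B^{il}(R)\partial_i\partial_lV+\mathcal N,\qquad L(p,j,w)=(\operatorname{div}j,\nabla p,0). \tag{2.1}
$$
Here $B$ is coercive and $A=\operatorname{diag}(\kappa,aI_d,D)$ is positive and diagonal.

*Proof.* We omit the signs $\pm$ where possible. Put $\nu_1=\mu/\rho$, $\nu_2=(\mu+\lambda)/\rho$ and $\nu=\nu_1+\nu_2$. Fix a constant $\eta>0$ such that, for both phases and on the whole square,
$$\eta\le\nu_1,\qquad 2\eta\le\nu,\qquad \varsigma:=\sigma R-\eta(\nu-\eta)>0.$$
Set $y=\nabla\log R$ and $v=u+\eta y$. Since $\Delta y=\nabla\operatorname{div}y$, (1.1) gives
$$
\begin{aligned}
\partial_ty&=\eta\Delta y-\nabla\operatorname{div}v-\nabla(u\cdot y),\\
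\partial_tv+\rho^{-1}\nabla p&=\eta\Delta v+(\nu_1-\eta)(\Delta-\nabla\operatorname{div})v+(\nu-2\eta)\nabla\operatorname{div}v+\varsigma\nabla\operatorname{div}y+\mathcal N.
\end{aligned}\tag{2.2}
$$

Differentiating $\sum R^\pm/\rho^\pm(P)=1$ gives $\kappa\,dP=\sum dR^\pm/\rho^\pm$, where $\kappa=\sum\alpha^\pm/(\gamma^\pm P)$. Hence
$$
\kappa\partial_tp+\operatorname{div}\sum\alpha^\pm u^\pm=\sum R^\pm u^\pm\cdot\nabla(1/\rho^\pm).
$$
The right side is of type $\mathcal N$, because $\rho^\pm$ depends on $p$ alone. With $j=\sum\alpha^\pm v^\pm=\sum\alpha^\pm u^\pm+\eta\kappa\nabla p$, this becomes
$$
\kappa\partial_tp+\operatorname{div}j=\eta\kappa\Delta p+\mathcal N.
$$

Multiply the $v$-equation by $R$ and the $y$-equation by $R\varsigma$. Represent $\nabla\operatorname{div}$ by the bilinear form $\operatorname{tr}G\operatorname{tr}G'$, and $\Delta-\nabla\operatorname{div}$ by the quadratic form $|G|^2-\operatorname{tr}(G^2)\ge0$. The two coupling terms cancel in the quadratic form. So the second-order part of the system for $(p,v^\pm,y^\pm)$ is coercive. Its first-order linear part is $(\operatorname{div}j,\alpha^\pm\nabla p,0)$.

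Finally put $r=\rho^+v^+-\rho^-v^-$ and $a=(\alpha^+/\rho^++\alpha^-/\rho^-)^{-1}$. Then
$$
v^\pm=\frac a{\rho^\pm}\Big(j\pm\frac{\alpha^\mp}{\rho^\mp}r\Big),\qquad \sum R^\pm|v^\pm|^2=a|j|^2+\frac{a\alpha^+\alpha^-}{\rho^+\rho^-}|r|^2. \tag{2.3}
$$
Let $w=(r,y^+,y^-)$, write $(p,v^\pm,y^\pm)=T(R)V$, and multiply the system by $T^T$. Coercivity is preserved. Since $\sum\alpha^\pm v^\pm=j$, the first-order part becomes $LV$. ∎

With $\Gamma=|\nabla V|+|V|^2$, we have
$$
|\nabla R|\lesssim|V|,\qquad|\partial_tR|+|\nabla^2R|\lesssim\Gamma,\qquad|\mathcal N|\lesssim|V|\Gamma .
$$
For any coercive $C^{il}(R)$, two integrations by parts give
$$
\langle C^{il}\partial_i\partial_lW,\Delta W\rangle\ge c\|\nabla^2W\|^2-C\big\||\nabla R|\nabla W\big\|\,\|\nabla^2W\|. \tag{2.4}
$$

**Local existence.** Call a solution *regular* if $(R-R_\infty,u)$ is $C^1$ in time with values in $H^\infty$, for a constant $R_\infty$ with $P(R_\infty)=\bar P$.

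We use the classical energy theory for systems $A_0(z)\partial_tz=B_0^{il}(z)\partial_i\partial_lz+F(z,\nabla z)$, with $A_0$ symmetric positive and $B_0$ coercive (see [13, Ch. 15, §§7–8]). An $H^\infty$ perturbation of a constant solution has a local $H^\infty$ solution. It continues as long as a fixed high Sobolev norm stays bounded and $z$ stays in a compact subset of the state space.

To apply this, regard $\log R,v,y$ as independent unknowns, with $u=v-\eta y$ and $p=P(R)-\bar P$. Supplement (2.2) with
$$\partial_t\log R=\eta\Delta\log R-\operatorname{div}v-u\cdot y.$$
The resulting system has the required form. The difference $y-\nabla\log R$ solves the heat equation with zero data, so it vanishes. We obtain local regular solutions of (1.1).

## 3. A priori estimates

### 3.1. Inequalities in $X$

For $d=3$ we realize $\dot H^1$ inside $L^6$. By real interpolation [14], $X=(L^2,\dot H^1)_{1/2,\infty}\subset L^{3,\infty}$, with
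$$
\|f\|_X\simeq\sup_{\ell>0}\ell^{-1/2}K(\ell,f),\qquad K(\ell,f)^2=\inf_{h\in\dot H^1}\big(\|f-h\|^2+\ell^2\|\nabla h\|^2\big).
$$
Hölder's inequality in Lorentz spaces and $\dot H^1\subset L^{6,2}$ give
$$
\|fh\|\lesssim\|f\|_{L^{3,\infty}}\|\nabla h\|\qquad(d=3). \tag{3.1}
$$
So a bounded function with gradient in $L^{3,\infty}$ is a multiplier on $L^2$ and $\dot H^1$, hence on $X$. In both dimensions, therefore, $\|U\|_X\simeq\|V\|_X$ when either norm is at most $1$.

Splitting frequencies gives $\|\nabla f\|^3\lesssim\|f\|_X^2\|\nabla^2f\|$ for $d=3$. With (3.1) and the Gagliardo–Nirenberg inequalities, we get in both dimensions
$$
\|f\|_4^2\lesssim\|f\|_X\|\nabla f\|,\qquad\|f\|_6^3\lesssim\|f\|_X^2\|\nabla^2f\|,\qquad\|\nabla f\|_3^2\lesssim\|f\|_6\|\nabla^2f\|. \tag{3.2}
$$

In the rest of this section, $(R,u)$ is a regular solution on $[0,T]$ satisfying
$$
(2M)^{-1}\le R^\pm\le2M,\qquad\|V(t)\|_X+t^{1-d/4}\|\nabla V(t)\|\le\delta, \tag{3.3}
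$$
with $\delta$ sufficiently small. Constants do not depend on $T$ or $\delta$. By (3.2),
$$
\|\Gamma\|\lesssim\|\nabla V\|,\qquad\|\Gamma\|_3^3\lesssim\delta\|\nabla^2V\|^2,\qquad\|V\Gamma\|\le\|V\|_6\|\Gamma\|_3\lesssim\delta\|\nabla^2V\|. \tag{3.4}
$$

### 3.2. An adapted Dirichlet form

For $W=(W_1,W_2,W_3)$ with values in $\mathbb R\times\mathbb R^d\times\mathbb R^{3d}$, define $E_0(W)=\langle AW,W\rangle$ and
$$
E_1(W)=\int\frac{|\nabla W_1|^2}{a}+\frac{|\operatorname{div}W_2|^2}{\kappa}+\frac{|\operatorname{curl}(aW_2)|^2}{a^2\kappa}+\frac{D\partial_iW_3\cdot\partial_iW_3}{a\kappa}\,dx .
$$
The bilinear form of $E_1$ is $\langle AHW,W'\rangle$, where
$$
HW=\begin{pmatrix}-\kappa^{-1}\operatorname{div}(a^{-1}\nabla W_1)\\[2pt] -a^{-1}\nabla(\kappa^{-1}\operatorname{div}W_2)+\operatorname{curl}^*\big(a^{-2}\kappa^{-1}\operatorname{curl}(aW_2)\big)\\[2pt] -D^{-1}\partial_i\big((a\kappa)^{-1}D\partial_iW_3\big)\end{pmatrix}.
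$$
Since $\operatorname{curl}^*\operatorname{curl}-\nabla\operatorname{div}=-\Delta$,
$$
|HW+(a\kappa)^{-1}\Delta W|\lesssim|V||\nabla W|+\Gamma|W|. \tag{3.5}
$$
Write $\Omega=(\nabla W_1,\operatorname{div}W_2,\operatorname{curl}(aW_2),\nabla W_3)$. Let $\dot E_1(W)$ be the time derivative of $E_1(W)$ with $W$ held fixed.

**Lemma 5.** For $W\in H^\infty$,
$$
\langle LW,W\rangle=\langle LW,HW\rangle=0, \tag{3.6}
$$
$$
|\dot E_1(W)|\lesssim\int\Gamma|\Omega|^2+\|\Gamma W\|\,\|HW\|. \tag{3.7}
$$
Also $E_1(V)\simeq\|\nabla V\|^2$. If $d=3$, then for all $W\in H^\infty$,
$$
E_1(W)\simeq\|\nabla W\|^2,\qquad|\dot E_1(W)|\lesssim\|\Gamma\|_3\|\nabla W\|\,\|HW\|. \tag{3.8}
$$

*Proof.* The operator $L$ is skew-symmetric. In $\langle LW,HW\rangle$, the first component contributes $\int a^{-1}\nabla(\kappa^{-1}\operatorname{div}W_2)\cdot\nabla W_1$. The second contributes its negative, because $\operatorname{div}\operatorname{curl}^*=0$. This proves (3.6).

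For the same reason, the two summands of $(HW)_2$ are orthogonal in $L^2(a\,dx)$. Each therefore has norm $\lesssim\|HW\|$.

Differentiating the outer weights in $E_1$ gives the first term of (3.7). Differentiating the factor $a$ inside the curl gives
$$2\big\langle\operatorname{curl}^*(a^{-2}\kappa^{-1}\operatorname{curl}(aW_2)),(\partial_ta)W_2\big\rangle,$$
which is bounded by the second term.

Next, $\|\Omega\|$ and $\|\nabla W\|$ are comparable up to an error $C\||V|W\|$. This error is $O(\delta\|\nabla W\|)$ by (3.2) if $W=V$, and by (3.1) if $d=3$. The two equivalences follow.

Let $d=3$. The components of $HW$, with the two summands taken separately, control $\Delta W_1$, $\nabla\operatorname{div}W_2$, $\operatorname{curl}\operatorname{curl}(aW_2)$ and $\Delta W_3$, up to errors $O(|V||\Omega|)$. As $\operatorname{curl}(aW_2)$ is divergence free,
$$
\|\nabla\Omega\|\lesssim\|HW\|+\||V|\Omega\|\lesssim\|HW\|+\delta\|\nabla\Omega\|.
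$$
Thus $\|\Omega\|_6\lesssim\|HW\|$. Now (3.7) and the Hölder and Sobolev inequalities give (3.8). ∎

**Lemma 6.** We have
$$
\frac d{dt}E_0(V)+c\|\nabla V\|^2\le0,\qquad\frac d{dt}E_1(V)+c\|\nabla^2V\|^2\le0. \tag{3.9}
$$

*Proof.* Pair (2.1) with $V$. All error terms are bounded by $C\int|V|^2\Gamma\lesssim\delta\|\nabla V\|^2$, which gives the first inequality. By (3.6),
$$
\frac d{dt}E_1(V)=2\langle B^{il}\partial_i\partial_lV+\mathcal N,HV\rangle+\dot E_1(V).
$$
Use (3.5), then (2.4) with $C^{il}=(a\kappa)^{-1}B^{il}$, and (3.7) with $|\Omega|\lesssim\Gamma$. The right side is at most
$$
-c\|\nabla^2V\|^2+C\big(\|V\Gamma\|\,\|\nabla^2V\|+\|V\Gamma\|^2+\|\Gamma\|_3^3\big).
$$
By (3.4), the error is $O(\delta\|\nabla^2V\|^2)$. ∎

### 3.3. The critical norm

**Lemma 7.** On $[0,T]$,
$$
\|V(t)\|_X+t^{1-d/4}\|\nabla V(t)\|+\|R(t)-e^{t\Delta}R_0\|_\infty\lesssim\|V_0\|_X.
$$

*Proof.* Since $E_1(V)$ is nonincreasing,
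$$
t\|\nabla V(t)\|^2\lesssim\int_0^t\|\nabla V\|^2ds. \tag{3.10}
$$
For $d=2$, this and (3.9) bound the first two terms.

Let $d=3$ and put $b=\|\nabla V\|^{1/2}\|\nabla^2V\|^{1/2}$. Agmon's inequality, §3.1 and (3.9) give
$$
\|V\|_\infty+\|\Gamma\|_3\lesssim b,\qquad\int_t^{2t}b\,ds\lesssim t^{3/4}\|\nabla V(t)\|. \tag{3.11}
$$
By (3.3) and dyadic summation, $\int_0^tb\lesssim t^{1/2}$.

Fix $\ell>0$ and define
$$
\mathcal K(t)=\min_{Y\in H^1}\big[E_0(V-Y)+\ell^2E_1(Y)\big].
$$
By (3.8), $\mathcal K\simeq K(\ell,V)^2$. The minimizer $Y$ satisfies
$$Z:=V-Y=\ell^2HY.$$
By the Lax–Milgram theorem it is $C^1$ in time with values in $H^1$, and by elliptic regularity it belongs to $H^\infty$. By minimality, the terms containing $\partial_tY$ cancel, so
$$
\mathcal K'=2\langle A\partial_tV,Z\rangle+\langle(\partial_tA)Z,Z\rangle+\ell^2\dot E_1(Y). \tag{3.12}
$$
The acoustic term vanishes by (3.6):
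$$
\langle LV,Z\rangle=\langle LZ,Z\rangle+\ell^2\langle LY,HY\rangle=0. \tag{3.13}
$$
Integration by parts, coercivity and (3.1) give
$$
\langle B^{il}\partial_i\partial_lV+\mathcal N,Z\rangle\le-c\|\nabla V\|^2+C\|\nabla V\|\|\nabla Y\|+C\delta\|\nabla V\|\|\nabla Z\|.
$$
Since $\partial_tA=-\sum_\pm\partial_{R^\pm}A\,\operatorname{div}(R^\pm u^\pm)$, another integration by parts gives
$$
|\langle(\partial_tA)Z,Z\rangle|\lesssim\||V|Z\|\,\|\nabla Z\|+\||V|Z\|^2\lesssim\delta\|\nabla Z\|^2.
$$
By (3.8), $\ell^2|\dot E_1(Y)|\lesssim b\|\nabla Y\|\|Z\|\lesssim\ell^{-1}b\,\mathcal K$.

Now use $\|\nabla Z\|\le\|\nabla V\|+\|\nabla Y\|$ and $\|\nabla Y\|^2\lesssim\ell^{-2}\mathcal K$. We obtain
$$
\mathcal K'+c\|\nabla V\|^2\le C(\ell^{-2}+\ell^{-1}b)\,\mathcal K.
$$
For $t\le\ell^2$, the integral of the coefficient over $[0,t]$ is bounded independently of $\ell$. Hence
$$
K(\ell,V(t))^2+\int_0^t\|\nabla V\|^2ds\lesssim K(\ell,V_0)^2\lesssim\ell\|V_0\|_X^2\qquad(t\le\ell^2).
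$$
Taking $\ell=\sqrt t$ and using (3.10) gives $\|\nabla V(t)\|\lesssim t^{-1/4}\|V_0\|_X$. For $\ell^2<t$ it follows that
$$K(\ell,V(t))\le\ell\|\nabla V(t)\|\lesssim\ell^{1/2}\|V_0\|_X.$$
So the first two terms are bounded for $d=3$ as well.

In both dimensions we now have $\|V(t)\|_{2d}\lesssim t^{-1/4}\|V_0\|_X$. Write the mass equations as $(\partial_t-\Delta)R^\pm=-\operatorname{div}(R^\pm u^\pm+\nabla R^\pm)$. Then
$$
\|R(t)-e^{t\Delta}R_0\|_\infty\lesssim\int_0^t(t-s)^{-3/4}\|V(s)\|_{2d}\,ds\lesssim\|V_0\|_X.\qquad∎
$$

### 3.4. Higher derivatives

**Lemma 8.** Let $k\ge2$. Whenever $\|\nabla V\|\le\Lambda$,
$$
\frac d{dt}E_0(\nabla^kV)+c\|\nabla^{k+1}V\|^2\le C_{k,\Lambda}\|\nabla V\|^2. \tag{3.14}
$$
Consequently, if $\|\nabla V(t_0)\|\le\Lambda$ and $t_0<t_0+\tau\le T$, then
$$
\|\nabla V(t_0+\tau)\|_{H^{k-1}}\le C_{k,\Lambda,\tau}\|\nabla V(t_0)\|. \tag{3.15}
$$

*Proof.* Write (2.1) as $\partial_tV=\partial_i(A^{-1}B^{il}\partial_lV)-A^{-1}LV+\mathcal N$. Apply $\nabla^k$ and pair with $A\nabla^kV$. Integrate by parts once in each term, treating $\partial_tA$ as above. This gives
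$$
\frac d{dt}E_0(\nabla^kV)+c\|\nabla^{k+1}V\|^2\le C_k\sum\|\Pi\|^2.
$$
The sum is over products $\Pi=|\nabla^{m_1}V|\cdots|\nabla^{m_N}V|$ whose total order $m=m_1+\dots+m_N$ satisfies $m\le k$ and $2\le N+m\le k+2$.

We may assume $V\ne0$. Put $\Xi=1+\|\nabla^{k+1}V\|/\|\nabla V\|$. Interpolation and Agmon's inequality give
$$
\|\nabla^mV\|\le\|\nabla V\|\,\Xi^{(m-1)/k}\quad(1\le m\le k),\qquad\|V\|_\infty\le C_\Lambda\Xi^{1/(2k)}.
$$
If $m\ge1$, Moser's inequality gives $\|\Pi\|\le C_k\|V\|_\infty^{N-1}\|\nabla^mV\|$, and $(N-1)+2(m-1)\le2k-1$. If $m=0$, then $\|\Pi\|\le\|V\|_\infty^{N-2}\|V\|_4^2$. In both cases
$$\|\Pi\|\le C_{k,\Lambda}\|\nabla V\|\,\Xi^{1-1/(2k)},$$
and Young's inequality gives (3.14).

For (3.15), multiply (3.14) by $(t-t_0)^{k-1}$, integrate, and use induction on $k$, starting from (3.9). ∎

## 4. Existence: proof of Theorem 1(a) and (c)

**Regular data.** Suppose the data are regular, $\frac3{4M}\le R_0^\pm\le\frac{4M}3$, and $\|U_0\|_X$ is small enough. Lemma 7 strictly improves (3.3). By continuity, (3.3) holds throughout the interval of existence.

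Lemmas 6 and 8 bound every Sobolev norm of $V$. The mass equations bound $\|R-R_\infty\|$ on finite intervals. Hence the solution is global and satisfies (1.3). Integrating (3.9) and (3.14) gives the estimate in (c). The passage between Sobolev norms of $U$ and $V$ uses (3.2) and Moser's inequality.

**Approximation of general data.** Put $\bar\rho^\pm=\rho^\pm(\bar P)$ and define the affine function
$$
\theta(R)=\frac{R^+}{\bar\rho^+}+\frac{R^-}{\bar\rho^-}-1=\sum_\pm R^\pm\Big(\frac1{\rho^\pm(\bar P)}-\frac1{\rho^\pm(P)}\Big). \tag{4.1}
$$
It equals $p$ times a smooth positive function of $R$. We may therefore measure the data by $\tilde U_0=(\theta(R_0),u_0,\nabla R_0)$ instead of $U_0$.

Let $\chi_N=\chi(\cdot/N)$, where $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $a_N$ be the mean of $R_0$ on $B_{2N}$. Since $\|\tilde U_0\|_{L^2(B_{2N})}\lesssim\varepsilon N^{d/2-1}$,
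$$|\theta(a_N)|\lesssim N^{-d/2}\|\tilde U_0\|_{L^2(B_{2N})}\lesssim\varepsilon/N.$$
Put $c_N=a_N/(1+\theta(a_N))$, so that $\theta(c_N)=0$, and define
$$
R_0^N=c_N+\chi_N(R_0-c_N),\qquad u_0^N=\chi_Nu_0.
$$
Then $\tilde U_0^N=\chi_N\tilde U_0+(0,0,e_N)$, where $e_N=(R_0-c_N)\nabla\chi_N$. Poincaré's inequality gives
$$
\|e_N\|+N\|\nabla e_N\|\lesssim\|\tilde U_0\|_{L^2(B_{2N})}.
$$
The functions $\chi_N$ are uniformly bounded multipliers on $X$. Thus $\|\tilde U_0^N\|_X\lesssim\varepsilon$, and $\|\tilde U_0^N\|_{H^k}\le C_k\|\tilde U_0\|_{H^k}$ whenever the right side is finite.

For large $N$, $R_0^N$ takes values in $[\frac3{4M},\frac{4M}3]^2$. Mollification at scale $1/N$ preserves all these bounds, because $\theta$ is affine, and it produces regular data.

**Passage to the limit.** By (1.3) and (3.15), all derivatives of the corresponding solutions are bounded uniformly in $N$ on $t\ge\tau$, for each $\tau>0$. A subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times\mathbb R^d)$. The bounds in (a) and (c) pass to the limit.

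To identify the data, put $m^\pm=R^\pm u^\pm$. The momentum equation of each phase reads
$$
\partial_tm+\alpha\nabla P=\operatorname{div}\Big(\nu_1(\nabla m+\nabla m^T)+\frac\lambda\rho\operatorname{div}m\,I+\sigma R\Delta R\,I+Q\Big), \tag{4.2}
$$
where $Q$ is quadratic in $(m,\nabla R)$ with coefficients smooth in $R$. Hence every solution satisfies
$$
\|\partial_tR\|+\|\partial_tm\|_{H^{-1}}\lesssim g_U. \tag{4.3}
$$
In particular, $\|R^N(t)-R^N(0)\|+\|m^N(t)-m^N(0)\|_{H^{-1}}\lesssim t^{d/4}$ uniformly in $N$. So the limit attains the data.

If $U_0\in H^k$ with $k\ge1$, the estimates above give $V\in L^2_{\rm loc}H^{k+1}$ and $\partial_tV\in L^2_{\rm loc}H^{k-1}$, up to $t=0$. Hence $V\in C([0,\infty);H^k)$, and the same follows for $U$. ∎

## 5. Uniqueness

Theorem 1(b) follows from (a), (c) and the next proposition, after decreasing $\varepsilon_0$.

**Proposition 9.** For every compact $\mathcal C\subset(0,\infty)^2$ there is $\delta_*>0$ with the following property. Let two solutions on $[0,T]$ have the same data and densities in $\mathcal C$. If
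$$
g:=g_{U_1}+g_{U_2}\le\delta_*t^{d/4-1}+h(t),\qquad h\in L^{4/(4-d)}(0,T),
$$
then they coincide.

*Proof.* Constants here depend on $\mathcal C$. Put $z=R_1-R_2$, $\mathfrak m=m_1-m_2$, $\psi=(1-\Delta)^{-1}\mathfrak m$, and
$$
\mathcal X=\|z\|+\|\psi\|_{H^1},\qquad\mathcal D=\|z\|_{H^1}+\|\psi\|_{H^2},\qquad\mathcal Y=\mathcal X^{1-d/4}\mathcal D^{d/4}.
$$
By (4.3), $\mathcal X(t)\lesssim\int_0^tg=O(t^{d/4})$. On compact subintervals of $(0,T]$ we have $z\in L^2_tH^2\cap H^1_tL^2$ and $\psi\in L^2_tH^3\cap H^1_tH^1$. This justifies the computations below. Also $\|z\|_4+\|\nabla\psi\|_4\lesssim\mathcal Y$.

Subtract the equations (4.2). For each phase, with $\nu_1,\nu_2$ evaluated at $R_1$ and $\zeta=\sigma R_1z$,
$$
\partial_tz=-\operatorname{div}\mathfrak m,\qquad
\partial_t\mathfrak m=\Delta(\nu_1\mathfrak m)+\nabla\operatorname{div}(\nu_2\mathfrak m)+\nabla\Delta\zeta+\operatorname{div}F+f.
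$$
With $\Upsilon=|U_1|+|U_2|$, the remainders satisfy
$$
|F|\lesssim(|\nabla U_1|+|\nabla U_2|+\Upsilon^2)|z|+\Upsilon(|\mathfrak m|+|\nabla z|),\qquad|f|\lesssim|\nabla z|+\Upsilon|z|.
$$
Thus $\|F\|_{4/3}\lesssim g\mathcal Y+g^{1/2}\mathcal D$ and $\|f\|\lesssim\mathcal D+g^{1/2}\mathcal Y$. Put
$$\mathcal R=g\mathcal Y^2+g^{1/2}\mathcal Y\mathcal D+\mathcal X\mathcal D.$$

Pair the second equation with $\psi$. The viscous terms give $\langle\psi-\Delta\psi,\nu_1\Delta\psi+\nu_2\nabla\operatorname{div}\psi\rangle$. As in Lemma 4, this operator has a coercive representation, so (2.4) applies. The capillary term gives
$$
\int\zeta\operatorname{div}(\mathfrak m-\psi)=-\frac12\frac d{dt}\int\sigma R_1z^2+O(g\mathcal Y^2+\mathcal X^2).
$$
Therefore
$$
\frac d{dt}\Big(\|\psi\|_{H^1}^2+\int\sigma R_1z^2\Big)+c\|\nabla^2\psi\|^2\le C\mathcal R. \tag{5.1}
$$

Next,
$$\frac d{dt}\langle\psi,\nabla z\rangle=\langle\partial_t\psi,\nabla z\rangle-\langle\nabla\operatorname{div}\psi,\mathfrak m\rangle.$$
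The capillary part of $\partial_t\psi$ is $-\nabla\zeta+(1-\Delta)^{-1}\nabla\zeta$. The viscous part has norm $\lesssim\|\mathfrak m\|$. The term with $F$ contributes at most $C\|F\|_{4/3}\|z\|_4$, because $\nabla^2(1-\Delta)^{-1}$ is bounded on $L^4$. The term with $f$ contributes at most $C\|f\|\|z\|$. Hence
$$
\frac d{dt}\langle\psi,\nabla z\rangle+c\|\nabla z\|^2\le C\|\nabla^2\psi\|^2+C\mathcal R. \tag{5.2}
$$

Add a small multiple of (5.2) to (5.1), and sum over both phases. This gives a functional $\mathcal E\simeq\mathcal X^2$ with $\mathcal E'+c\mathcal D^2\le C\mathcal R$. By Young's inequality,
$$
\mathcal E'\le C\big(1+g^{4/(4-d)}\big)\mathcal E.
$$
For small $\delta_*$, Gronwall's lemma yields $\mathcal E(t)\le C_{T,h}(t/s)^{1/2}\mathcal E(s)$ for $0<s<t$. Since $\mathcal E(s)=O(s^{d/2})$, letting $s\to0$ gives $\mathcal E(t)=0$. ∎

## 6. Large-time behaviour

In this section $d=3$, and constants may depend on the data. By Theorem 1 and (4.3), the solution is regular for $t>0$, and $(n,u)$ is continuous in $H^3\times H^2$ up to $t=0$. So Section 3 applies.

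Let $(D_\gamma)$ be the statement $\|V(t)\|\lesssim\langle t\rangle^{-\gamma/2}$. We know $(D_0)$. By (3.9), (3.15), (3.11) and (4.3), $(D_\gamma)$ implies
$$
\|\nabla V(t)\|_{H^1}\lesssim\langle t\rangle^{-\frac{1+\gamma}2},\qquad
\int_t^{2t}b\|V\|\,ds\lesssim t^{\frac14-\gamma}\ \ (t\ge1),\qquad
\|n(t)\|\lesssim\langle t\rangle^{\frac{(1-\gamma)_+}2}\ \ (\gamma\ne1). \tag{6.1}
$$
Both $V_0$ and $A(R_0)V_0$ are constant linear combinations of $(n_0,\nabla n_0,u_0)$, plus a quadratic remainder in $L^1$. They therefore satisfy the analogue of (1.4).

### Step 1: $(D_\gamma)$ holds if $0\le\gamma\le\beta$ and $\gamma<1$

With $Y,Z,\mathcal K$ as in Lemma 7, put
$$
J=E_0(V)-\mathcal K=E_0(Y)+\ell^2E_1(Y)=\max_{W\in H^1}\big[2\langle AV,W\rangle-E_0(W)-\ell^2E_1(W)\big].
$$
The last expression and (3.8) give
$$
\limsup_{t\to0}J(t)\lesssim\int\frac{|\widehat{A(R_0)V_0}|^2}{1+\ell^2|\xi|^2}\,d\xi\lesssim\ell^{-2\gamma}.
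$$
By (3.12) and (3.13),
$$
J'=2\langle B^{il}\partial_i\partial_lV+\mathcal N,Y\rangle+\langle(\partial_tA)(V+Z),Y\rangle-\ell^2\dot E_1(Y).
$$

Let $e=b\|\nabla Y\|$. Then $\||V|\nabla Y\|+\|\Gamma Y\|\lesssim e$ and $\|Y\|+\|Z\|\lesssim\|V\|$. Put $\mathcal B=(B^{li})^T\partial_i\partial_l$, whose coefficients are coercive. Integrating by parts twice and using (3.8), we get
$$
J'\le2\langle Y,\mathcal BY\rangle+2\langle Z,\mathcal BY\rangle+C\|V\|e.
$$
Coercivity gives $\langle Y,\mathcal BY\rangle\le C\|V\|e$. By (3.5) and (2.4),
$$
\langle Z,\mathcal BY\rangle=\ell^2\langle HY,\mathcal BY\rangle\le\ell^2\|\nabla^2Y\|\big(Ce-c\|\nabla^2Y\|\big).
$$
So either $\langle Z,\mathcal BY\rangle\le0$, or $\|\nabla^2Y\|\lesssim e$. In the second case, the Cauchy–Schwarz inequality gives $\langle Z,\mathcal BY\rangle\le C\|V\|e$. In both cases
$$J'\le C\ell^{-1}b\|V\|J^{1/2}.$$
With $I(t)=\int_0^tb\|V\|\,ds$, it follows that $J(t)^{1/2}\lesssim\ell^{-\gamma}+\ell^{-1}I(t)$ for every $\ell>0$.

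We now use $J$ in Schonbek's splitting argument [15]. Since $\mathcal K\le\ell^2E_1(V)$, (3.9) gives $\frac d{dt}E_0(V)\le-c_0\ell^{-2}(E_0(V)-J)$. The choice $\ell^2=c_0t/2$ gives $\frac d{dt}(t^2E_0(V))\le2tJ$. Therefore
$$
\|V(t)\|\lesssim t^{-\gamma/2}+t^{-1/2}I(t).
$$
By $(D_0)$ and (6.1), $I(t)\lesssim\langle t\rangle^{1/4}$, which proves $(D_{\min(\gamma,1/2)})$. If $\gamma>\frac12$, (6.1) now shows that $I$ is bounded, and $(D_\gamma)$ follows.

### Step 2: $(D_\beta)$ holds if $1\le\beta\le\frac32$

There is now enough decay to freeze the coefficients:
$$
\bar A\partial_tV+LV-\bar B^{il}\partial_i\partial_lV=G,\qquad\|G\|_1\lesssim(\|n\|+\|V\|)\|\nabla V\|_{H^1}.
$$
The energy estimate at a fixed frequency gives $|\hat V(t,\xi)|\lesssim|\hat V_0(\xi)|+\int_0^t\|G\|_1ds$. By (3.9),
$$\frac d{dt}(t^2E_0(V))\le Ct\int_{|\xi|^2\le C/t}|\hat V|^2d\xi.$$
Hence
$$
\|V(t)\|\lesssim t^{-\beta/2}+t^{-3/4}\int_0^t\|G\|_1ds.
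$$
Step 1 gives $(D_{7/8})$, so $\|G\|_1\lesssim\langle t\rangle^{-7/8}$ by (6.1). This proves $(D_{\min(\beta,5/4)})$. If $\beta>\frac54$, we then have $\|G\|_1\lesssim\langle t\rangle^{-9/8}$, and $(D_\beta)$ follows.

Together with (6.1), Steps 1 and 2 prove the first two bounds in (1.5).

### Step 3: the profile

Put $q^\pm=n^\pm/\bar R^\pm$, $\varphi=\bar\rho^+q^+-\bar\rho^-q^-$ and $r_*=\bar\rho^+u^+-\bar\rho^-u^-$. The function (4.1) equals $\theta=\sum\bar\alpha^\pm q^\pm$. As in (2.3),
$$
q^\pm=\frac{\bar a}{\bar\rho^\pm}\theta\pm\omega^\pm\varphi. \tag{6.2}
$$
Since $\theta$ is $p$ times a smooth function of $R$, we have $\|\theta\|\lesssim\|V\|$ and $\|\nabla\theta\|\lesssim\|\nabla V\|$.

Below, $S$ denotes tensors with $|S|\lesssim|n||u|$, and $\nabla^k$ denotes constant linear combinations of derivatives of order $k$. The mass equations read $\partial_tq^\pm+\operatorname{div}u^\pm=\nabla S$.

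The term $(\bar\rho^\pm/\rho^\pm-1)\nabla p$ is of type $\mathcal N$. For smooth $f$ we also have $(f(R)-f(\bar R))\nabla^2u=\nabla^2S+\mathcal N$. So, for each phase,
$$
\bar\rho\,\partial_tu+\nabla p=\bar\mu\Delta u+(\bar\mu+\bar\lambda)\nabla\operatorname{div}u+\sigma\bar\rho\bar R\,\nabla\Delta q+\nabla^2S+\mathcal N.
$$
Subtracting the two equations eliminates the pressure. Take the divergence, and use the mass equations and (6.2). For some constants $c_1,c_2$,
$$
\partial_t\operatorname{div}r_*=-\nu_*\Delta\partial_t\varphi+\sigma_*\Delta^2\varphi-c_1\Delta\partial_t\theta+c_2\Delta^2\theta+\nabla^3S+\nabla\mathcal N.
$$
With $h=\operatorname{div}r_*+c_1\Delta\theta$, we obtain
$$
\partial_t\varphi+h=\nabla^2\theta+\nabla S,\qquad
\partial_th-\nu_*\Delta h-\sigma_*\Delta^2\varphi=\nabla^4\theta+\nabla^3S+\nabla\mathcal N.
$$

Let $e_0,e_1$ solve $e''+\nu_*e'+\sigma_*e=0$ with Cauchy data $(1,0)$ and $(0,1)$. Then $|e_0(\tau)|\lesssim e^{-c\tau}$ and $|e_1(\tau)|\lesssim\tau e^{-c\tau}$. The homogeneous system has the solution
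$$\hat\varphi=e_0(t|\xi|^2)\hat\varphi_0-|\xi|^{-2}e_1(t|\xi|^2)\hat h_0,$$
and the profile is
$$
\hat\phi=-|\xi|^{-2}e_1(t|\xi|^2)\,i\xi\cdot\hat r_0. \tag{6.3}
$$
Duhamel's formula therefore gives
$$
|\hat\varphi-\hat\phi|\lesssim e^{-ct|\xi|^2}|\hat n_0|+\int_0^te^{-c(t-s)|\xi|^2}|\xi|\Big(|\widehat{\nabla\theta}|+|\hat S|+(t-s)|\hat{\mathcal N}|\Big)ds.
$$
We have $\|S\|_{3/2}\lesssim\|n\|\|\nabla V\|$ and $\|\mathcal N\|_1\lesssim\|V\|\|\nabla V\|$. By the Hölder and Hausdorff–Young inequalities,
$$
\|\varphi-\phi\|\lesssim t^{-\beta/2}+\int_0^t\Big[(t-s)^{-1/2}+(t-s)^{-3/4}\|n\|+(t-s)^{-1/4}\|V\|\Big]\|\nabla V\|\,ds.
$$

Let $\gamma=\min(\beta,\frac12)$. By (6.1), the three integrands are bounded by constant multiples of
$$
(t-s)^{-1/2}\langle s\rangle^{-(1+\gamma)/2},\qquad(t-s)^{-3/4}\langle s\rangle^{-\gamma},\qquad(t-s)^{-1/4}\langle s\rangle^{-1/2-\beta}.
$$
Each integral is $O(t^{1/4-\gamma})$, with a factor $\log t$ in the last one when $\beta=\frac12$. Also $t^{-\beta/2}\le t^{1/4-\gamma}$ for $t\ge1$. With (6.2), this proves (1.6).

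Finally, (6.3) gives
$$
\|\phi(t)\|\lesssim t^{1/2}\big\|e^{-ct|\xi|^2}\hat r_0\big\|\lesssim t^{(1-\beta)/2}. \tag{6.4}
$$
The error in (1.6) is $O(t^{(1-\beta)/2})$, and it is $o(t^{(1-\beta)/2})$ when $\beta<\frac32$. This gives the last bound in (1.5) and proves Theorem 2. ∎

### Proof of Corollary 3

(a) By (6.4) and dominated convergence, $\|\phi(t)\|=o(t^{1/2})$. The error in (1.6) is $O(t^{1/4})$, which proves the first claim.

For optimality we may assume $\epsilon(t)\ge t^{-1/4}$. By (6.3), the maps $r_0\mapsto t^{-1/2}\phi(t)$ from $H^2$ to $L^2$ have norms bounded below for $t\ge1$. The uniform boundedness principle, applied at integer times, gives $r_0\in H^2$ with
$$\limsup_{t\to\infty}\frac{\|\phi(t)\|}{\epsilon(t)t^{1/2}}=\infty.$$
Take $n_0=0$, $u_0^-=0$, and $u_0^+$ any small nonzero multiple of $r_0$. Then apply (1.6).

(b) Choose $\tau_0>0$ with $e_1(\tau)\ge\tau/2$ on $[0,\tau_0]$, and put $\varrho=(\tau_0/t)^{1/2}$. By the hypothesis and (1.4), there is a fixed small $c_*>0$ such that, for large $t$,
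$$\int_{c_*\varrho\le|\xi|\le\varrho}|\xi|^{-2}|\xi\cdot\hat r_0|^2\,d\xi\gtrsim\varrho^{2\beta}.$$
By (6.3), the $L^2$ norm of $\hat\phi$ on this annulus is $\gtrsim t^{(1-\beta)/2}$. By (1.6), the same holds for $\hat n^\pm$.

On the annulus $|\xi|\simeq t^{-1/2}$, and $\nabla n$ is part of $U$. All the stated lower bounds follow. For the last assertion, take $0<\beta<\frac12$, $n_0=0$, $u_0^-=0$, and $\hat u_0^+$ a small multiple of $i\xi|\xi|^{\beta-5/2}e^{-|\xi|^2}$. ∎
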